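\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\br}{\mathbf r}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Riesz equilibrium on a spherical shell\\ and the sixth Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Riesz equilibrium problem on a spherical shell in $\R^d$, for all $d\ge1$ and $\max(0,d-2)<s<d$. This includes the classical problem of the electrified annulus. The capacity is obtained by one quadrature from an explicitly specified solution of the sixth Painlev\'e equation, and the density solves a $2\times2$ Fuchsian system. Unless $d$ is odd and $s=d-1$, we prove that the capacity is not a classical function of the inner radius, so that no formula in terms of elementary, hypergeometric or elliptic functions exists. We then determine the inner radius and the equilibrium measure for a ball in the field of a repulsive point charge, answering a question of Dragnev, Orive, Saff and Wielonsky. For any number of concentric shells, or of intervals on the line, we show that the equilibrium problem is governed by the Schlesinger equations.
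\end{abstract}

\section{Introduction}

Given a compact set $\Sigma\subset\R^d$ of positive capacity and a continuous external field $Q$, the Riesz equilibrium measure $\om_{Q,\Sigma}$ is the probability measure on $\Sigma$ giving the least value to
\[
I(\mu)+2\int Q\,d\mu,\qquad I(\mu)=\int U^\mu d\mu,\qquad U^\mu(x)=\int\frac{d\mu(x')}{|x-x'|^s}.
\]
If $Q=0$ we write $\om_\Sigma$, and $\capa(\Sigma)=1/I(\om_\Sigma)$. Throughout the paper
\[
d\ge1,\qquad \max(0,d-2)<s<d,\qquad \alpha=d-s,
\]
and $\bar\B$ is the closed unit ball of $\R^d$.

When the support of the equilibrium measure is a ball, the formulas of M.~Riesz \cite{Ri} reduce the problem to quadratures; see \cite{DOSW0,BFMS,CDLO} for recent examples. They no longer suffice once the support has a hole. The simplest such set is the shell
\[
K_a=\{x\in\R^d:\ a\le|x|^2\le1\},\qquad 0<a<1,
\]
which is a pair of intervals when $d=1$. For $d=2$, $s=1$, finding $\om_{K_a}$ is the problem of the electrified annular plate. It has been studied by means of integral equations, series and bounds \cite{Sm,Co,Sn,Lo}, but to our knowledge it has never been solved exactly. For general $d$ and $s$, Bilogliadov \cite{B} reduced the problem on a shell to a Fredholm equation, and supports made of two intervals have been computed numerically \cite{GCO}. By contrast, disconnected supports for the logarithmic kernel on the line are completely described by hyperelliptic formulas \cite{DKM}.

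The obstacle appears clearly in the work of Dragnev, Orive, Saff and Wielonsky \cite{DOSW} on the ball in the field of a charge $\gamma$ placed at $y=(0,y_{d+1})\in\R^{d+1}$. They found the equilibrium measure up to the value $\gamma_+$ at which a hole opens. For $\gamma>\gamma_+$ they proved that the support is a shell when $d=1$, and conjectured it for $d\ge2$. They asked how to compute the inner radius \cite[Remark 6.12]{DOSW}, pointing out that this calls for the capacity of a shell and the edge behavior of its equilibrium density, which were unknown even for $d=1$.

Our main result determines these quantities. We show that
\begin{equation}\label{cap}
\capa(K_a)=\capa(\bar\B)\exp\left(-\frac s2\int_0^a\frac{z(\tau)}{1-z(\tau)}\,\frac{d\tau}{\tau}\right),
\end{equation}
where $z$ is an explicitly specified solution of the sixth Painlev\'e equation
\begin{multline}\label{PVI}
z''=\frac12\Big(\frac1z+\frac1{z-1}+\frac1{z-a}\Big)z'^2-\Big(\frac1a+\frac1{a-1}+\frac1{z-a}\Big)z'\\
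+\frac{z(z-1)(z-a)}{8a^2(a-1)^2}\left(\frac{s^2(a-1)}{(z-1)^2}+(d+\alpha)(4-d-\alpha)\frac{a(a-1)}{(z-a)^2}\right).
\end{multline}
The density is given by the associated linear system. We also prove that this answer cannot be simplified: unless $d$ is odd and $s=d-1$, the capacity is not a classical function in the sense of Umemura.

The starting point is that radial balayage onto either side of a sphere is a Cauchy transform in the variable $|x|^2$. Alternating the two balayages therefore produces a Riemann--Hilbert problem with constant jumps. Several of the tools are borrowed. The alternation is Schwarz's method, familiar from exit problems for stable processes \cite{Ro}. Passing from constant jumps to differential equations is the standard argument of isomonodromy theory \cite{JMU}. Earlier links between integral equations and differential or Painlev\'e equations include \cite{La,My,BD}. Writing a weighted equilibrium measure as a superposition of unweighted ones goes back to M.\,G.~Krein \cite[Chapter IV]{GK} and to Buyarov and Rakhmanov \cite{BR}.

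Section \ref{Prelim} collects the formulas for radial balayage. Section \ref{Shell} solves the problem on a shell (Theorem \ref{main}). Section \ref{Charge} gives the inner radius and the equilibrium measure for a repulsive charge (Theorem \ref{charge}); that the support is a shell comes out of the computation. Section \ref{Several} treats any number of components, and Section \ref{Nonclassical} proves that no classical formula exists. Table 1 summarizes the cases.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}
\hline
Problem & Governing equations & Section\\
\hline
One shell & Painlev\'e VI & \ref{Shell}, \ref{Nonclassical}\\
Ball with a repulsive charge & Painlev\'e VI and a linear system & \ref{Charge}\\
Several shells or intervals & Schlesinger equations & \ref{Several}\\
\hline
\end{tabular}
\caption{The problems solved and the equations that govern them}
\end{table}

\section{Preliminaries}\label{Prelim}

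We set
\[
\beta=\frac\alpha2\in(0,1),\qquad \sigma=\frac s2,\qquad \theta=\frac d2=\sigma+\beta,\qquad \nu=\sigma+2\beta,\qquad \kappa=\frac{\sin\pi\beta}{\pi}.
\]
We use the variable $t=|x|^2$ and identify a function $\rho(t)$ with the radial measure $\kappa\Gamma(\theta)\pi^{-\theta}\rho(|x|^2)\,dx$. The integral of $\psi(t)$ against this measure is
\[
\langle\psi,\rho\rangle=\kappa\int\psi(t)\rho(t)\,t^{\theta-1}dt.
\]

The following facts can be found in \cite{Land}. The energy is strictly positive definite. Equilibrium measures are characterized by the Frostman inequalities, and $U^{\om_\Sigma}\le I(\om_\Sigma)$ everywhere. If $|x'|^2\ne b$, the balayage of $\delta_{x'}$ onto the other side of the sphere $|x|^2=b$ is
\begin{equation}\label{Riesz}
\kappa\Gamma(\theta)\pi^{-\theta}\left|\frac{|x'|^2-b}{b-|x|^2}\right|^\beta\frac{dx}{|x-x'|^d}.
\end{equation}
It has mass at most $1$, and the same potential as $\delta_{x'}$ on that side and on the sphere. Moreover,
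\begin{align}
(b-t)^{-\beta}\ \text{ on }(0,b)&\quad\text{has potential $1$ for }t\le b,\label{ball}\\
a^\beta(t-a)^{-\beta}t^{-\theta}\ \text{ on }(a,\infty)&\quad\text{has potential $t^{-\sigma}$ for }t\ge a.\label{ext}
\end{align}
In particular $C_0:=\capa(\bar\B)=\Gamma(\theta)/(\Gamma(\beta)\Gamma(1+\sigma))$.

For $|x|^2=t<\tau$, the mean of $|x-x'|^{-d}$ over the sphere $|x'|^2=\tau$ is $\tau^{1-\theta}/(\tau-t)$. Hence the balayage onto $\{t\le b\}$ of $\varphi|_{(b,\infty)}$, and the balayage onto $\{t\ge a\}$ of $\varphi|_{(0,a)}$, are
\begin{equation}\label{bal}
\begin{aligned}
\cB_b^+\varphi(t)&=\kappa(b-t)^{-\beta}\int_b^\infty\frac{(\tau-b)^\beta\varphi(\tau)}{\tau-t}\,d\tau,\\
\cB_a^-\varphi(t)&=\kappa(t-a)^{-\beta}t^{1-\theta}\int_0^a\frac{(a-\tau)^\beta\tau^{\theta-1}\varphi(\tau)}{t-\tau}\,d\tau.
\end{aligned}
\end{equation}

\begin{lemma}\label{Cauchy}
Let $\chi$ be holomorphic near $[0,1]$, and set
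\[
J(t)=\kappa\int_0^1\frac{u^{\theta-1}(1-u)^\beta\chi(u)}{1-ut}\,du,\qquad t\in\C\setminus[1,\infty).
\]
(i) The function $J(t)+(1-t)^\beta t^{-\nu}\chi(1/t)$ extends holomorphically across $[1,\infty)$, including the point $1$.\\
(ii) $J(t)$ and $tJ'(t)$ are $O(|t|^{-1/2})$ as $t\to\infty$.\\
If $\chi$ depends holomorphically on parameters, so does the extension in (i), and (ii) also holds for the derivatives of $J$ in the parameters.
\end{lemma}

\begin{proof}
With $\tau=1/u$, we see that $J$ is the Cauchy integral of $\kappa(\tau-1)^\beta\tau^{-\nu}\chi(1/\tau)$ over $(1,\infty)$. By Plemelj's formula its jump is $2i\sin(\pi\beta)(t-1)^\beta t^{-\nu}\chi(1/t)$, which is opposite to the jump of the added term. The sum is bounded near $1$, and (i) follows. For (ii), bend the path of integration away from $1/t$, so that $|1-ut|\ge c(1+|ut|)$ on it, and use $\theta\ge1/2$. The last assertion follows from Cauchy's formula.
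\end{proof}

We say that a function on $(a,b)$ is of \emph{edge type} if it is $(t-a)^{-\beta}(b-t)^{-\beta}$ times a function holomorphic near $[a,b]$. By \eqref{ball} and \eqref{ext}, its absolute value has a bounded potential. It therefore has finite energy, and it vanishes if its potential vanishes a.e.\ on the shell.

If $h$ is of edge type apart from additional poles at $a$ and $b$, and $\psi$ is holomorphic near $[a,b]$, we understand $\langle\psi,h\rangle$ as a finite part. Since $\beta$ is not an integer, this is a fixed multiple of the integral over a Pochhammer contour. So we may differentiate in $a$ under the integral sign and integrate by parts, with no boundary terms.

\section{The case of a shell without external field}\label{Shell}

\subsection{Alternating balayage}

\begin{lemma}\label{alt}
Let $F_0$ be holomorphic near $[0,1]$ and $G_0$ holomorphic near $[a,\infty]$. Put $h_+=(1-t)^{-\beta}F_0$ on $(0,1)$ and $h_-=a^\beta(t-a)^{-\beta}t^{-\theta}G_0$ on $(a,\infty)$. The system
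\begin{equation}\label{sys}
\rho_+=h_++\cB_1^+\rho_-,\qquad \rho_-=h_-+\cB_a^-\rho_+
\end{equation}
has a unique solution of finite total variation, and it is nonnegative if $h_\pm\ge0$. The restriction $\rho$ of $\rho_++\rho_-$ to $(a,1)$ is of edge type, and
\[
U^\rho=U^{h_+}+U^{h_-}\quad\text{on }K_a.
\]
The holomorphic factor of $\rho$ depends holomorphically on $t$, $a$ and the data jointly.
\end{lemma}

\begin{proof}
Balayage does not increase mass. Since $1/(\tau-t)$ increases with $t$, the proportion of the mass of $\cB_1^+\varphi$, $\varphi\ge0$, that falls in $(0,a)$ is at most the corresponding proportion for $(1-t)^{-\beta}$, which is less than $1$. So $\cB_1^+\cB_a^-$, followed by restriction to $(0,a)$, is a strict contraction in total variation. This gives existence, uniqueness and positivity.

Write
\[
\rho_+=(1-t)^{-\beta}F,\qquad \rho_-=a^\beta(t-a)^{-\beta}t^{-\theta}G,\qquad w(u)=\kappa u^{\theta-1}\Big(\frac{1-u}{1-au}\Big)^\beta.
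\]
The substitutions $\tau=1/u$ and $\tau=au$ turn \eqref{sys} into
\begin{equation}\label{FG}
F(t)=F_0(t)+a^\beta\int_0^1\frac{w(u)G(1/u)}{1-ut}\,du,\qquad
G(t)=G_0(t)+a^\theta\int_0^1\frac{w(u)F(au)}{1-au/t}\,du.
\end{equation}
For $\varphi(u)=F(au)$ and $\psi(u)=G(1/u)$ this reads
\begin{equation}\label{T}
\varphi=\varphi_0+a^\beta T\psi,\qquad \psi=\psi_0+a^\theta T\varphi,\qquad T\varphi(u')=\int_0^1\frac{w(u)\varphi(u)}{1-auu'}\,du.
\end{equation}
The operator $T$ is compact on $C[0,1]$ and holomorphic in $a\in\C\setminus[1,\infty)$. By uniqueness, $1-a^\nu T^2$ is injective for $0<a<1$. It is thus invertible, with an inverse holomorphic in $a$. Now apply Lemma \ref{Cauchy}(i) to the first equation in \eqref{FG}, and to the second in the variable $a/t$. It shows that $(1-t)^\beta(\rho_++\rho_-)$ is holomorphic at $1$ and $(t-a)^\beta(\rho_++\rho_-)$ is holomorphic at $a$, jointly with the parameters.

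Finally, on $K_a$ we have $U^{\rho_+}=U^{h_+}+U^{\rho_-|_{(1,\infty)}}$ and $U^{\rho_-}=U^{h_-}+U^{\rho_+|_{(0,a)}}$. Adding these gives the formula for $U^\rho$.
\end{proof}

For the rest of this section and in the next one, $\rho,\rho_\pm,F,G$ refer to the data $(F_0,G_0)=(1,0)$, and the same letters with a tilde refer to the data $(0,1)$. Thus $\rho$ and $\tilde\rho$ are positive, and their potentials on $K_a$ are $1$ and $t^{-\sigma}$. In particular,
\[
C(a):=\capa(K_a)=\langle1,\rho\rangle,\qquad \om_{K_a}=\rho/C(a).
\]
Define the edge coefficients
\[
E_+=\lim_{t\uparrow1}(1-t)^\beta\rho=F(1),\qquad E_-=\lim_{t\downarrow a}(t-a)^\beta\rho=a^{-\sigma}G(a).
\]
They are positive, and we put
\begin{equation}\label{z}
\xi=E_-/E_+,\qquad z=a^\sigma\xi^2.
\end{equation}
The symmetry of \eqref{T} gives $\tilde F(t)=a^{-\sigma}G(a/t)$ and $\tilde G(t)=F(a/t)$. Hence the edge coefficients of $\tilde\rho$ are $E_-$ at $t=1$ and $a^{-\sigma}E_+$ at $t=a$.

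\subsection{The linear differential equations}

\begin{proposition}\label{Lax}
There is a real analytic function $p(a)$ such that, with $n=\beta+zp$, the vector $v=(v_1,v_2)^T=(\rho,\tilde\rho/\xi)^T$ satisfies
\begin{equation}\label{Fuchs}
\p_tv=\left[\frac1t\begin{pmatrix}0&0\\ n-p&-\theta\end{pmatrix}+\frac1{t-a}\begin{pmatrix}zp&-zn\\ p&-n\end{pmatrix}+\frac1{t-1}\begin{pmatrix}-n&zp\\ -n&zp\end{pmatrix}\right]v.
\end{equation}
Moreover,
\begin{equation}\label{da}
\p_a\rho=z\Lambda,\qquad \p_a\tilde\rho=\xi\Lambda,\qquad\text{where}\quad \Lambda=\frac{ntv_2-apv_1}{a(t-a)},
\end{equation}
and
\begin{equation}\label{zp}
zp=\frac{\beta E_-G(1)}{F(0)},\qquad a(1-a)(zp)'=z(n^2-ap^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $\br_\pm=(\rho_\pm,\tilde\rho_\pm)^T$ and $\br=\br_++\br_-$. On $\C\setminus((-\infty,a]\cup[1,\infty))$ consider the matrix
\[
Y=(\br_+,\br_-)=\Phi D,\qquad \Phi=\begin{pmatrix}F&G\\ \tilde F&\tilde G\end{pmatrix},\qquad D=\diag\big((1-t)^{-\beta},\,a^\beta(t-a)^{-\beta}t^{-\theta}\big).
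\]
By \eqref{FG} and Lemma \ref{Cauchy}(i):
\begin{itemize}
\item $(1-t)^\beta\br$ and $\br_-$ are holomorphic along $[1,\infty)$;
\item $(t-a)^\beta\br$ and $\br_+$ are holomorphic along $(0,a]$;
\item $\Phi$ is holomorphic along $(-\infty,0)$.
\end{itemize}
So, across each of the three cuts, $Y$ is multiplied on the right by a matrix independent of $t$ and $a$. Also $\det\Phi$ is holomorphic in $\C\setminus\{0\}$. By Lemma \ref{Cauchy}(ii), $\Phi$ has the limits
\begin{equation}\label{lim}
\Phi(0)=\begin{pmatrix}F(0)&0\\ \tilde F(0)&1\end{pmatrix},\qquad \Phi(\infty)=\begin{pmatrix}1&G(\infty)\\ 0&\tilde G(\infty)\end{pmatrix}.
\end{equation}
At both points $t\p_t\Phi$ tends to $0$, and $\p_a\Phi$ tends to the derivative of the limit. By Liouville's theorem, $\det\Phi=F(0)\ge1$ identically. Therefore
\[
A=(\p_tY)Y^{-1},\qquad V=(\p_aY)Y^{-1}
\]
are single-valued and holomorphic in $\C\setminus\{0,a,1\}$.

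\emph{The matrix $A$.} Near $t=1$, the matrix $(\br,\br_-)$ is an invertible holomorphic matrix times $\diag((1-t)^{-\beta},1)$. Hence $A$ has a simple pole there, with residue
\begin{equation}\label{A1}
A_1=-\frac{\beta}{F(0)}\binom{E_+}{E_-}\big(\tilde G(1),\,-G(1)\big)
\end{equation}
of trace $-\beta$. In the same way $A$ has a simple pole at $a$, whose residue $A_a$ has trace $-\beta$ and image spanned by $(E_-,a^{-\sigma}E_+)^T$. At $0$ and $\infty$, the matrix $tA$ tends to
\[
A_0=\Phi(0)\diag(0,-\theta)\Phi(0)^{-1}\qquad\text{and}\qquad -\Phi(\infty)\diag(\beta,\nu)\Phi(\infty)^{-1}.
\]
Consequently $A=A_0/t+A_a/(t-a)+A_1/(t-1)$, and \eqref{lim} shows that
\begin{equation}\label{tri}
A_0=\begin{pmatrix}0&0\\ *&-\theta\end{pmatrix},\qquad A_0+A_a+A_1=\begin{pmatrix}-\beta&*\\ 0&-\nu\end{pmatrix}.
\end{equation}
Pass from $\br$ to $v=\diag(1,1/\xi)\br$. The images of $A_a$ and $A_1$ become the lines spanned by $(z,1)^T$ and $(1,1)^T$. We may then write $A_a=(z,1)^T(p,-n)$, which defines $p$, and the trace gives $n=\beta+zp$. By \eqref{tri}, the upper left entry of $A_1$ is $-\beta-zp=-n$, so $A_1=(1,1)^T(-n,zp)$. The lower left entry of $A_0$ is then $n-p$. This proves \eqref{Fuchs}. Comparing the lower right entry of $A_1$ with \eqref{A1} gives the first formula in \eqref{zp}.

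\emph{The matrix $V$.} The local forms above show that $V+A_a/(t-a)$ is holomorphic at $1$ and at $a$. Next,
\[
V=(\p_a\Phi)\Phi^{-1}+\Phi\,\diag\Big(0,\frac{\beta t}{a(t-a)}\Big)\Phi^{-1}.
\]
By \eqref{lim}, $V$ is bounded at $0$ and $\infty$, the second column of $V(0)$ vanishes, and the first column of $V(\infty)$ vanishes. Liouville's theorem gives
\[
V=-\frac{A_a}{t-a}\diag(1,t/a),
\]
which is \eqref{da}.

The residue at $t=1$ of the compatibility condition $\p_aA-\p_tV=[V,A]$ is $\p_aA_1=[V(1),A_1]$. We take upper left entries, which are unaffected by conjugation with a diagonal matrix. In the basis used for $v$, we have $V(1)=(1-a)^{-1}(z,1)^T(-p,n/a)$. We obtain $-n'=z(p^2-n^2/a)/(1-a)$, the second formula in \eqref{zp}.
\end{proof}

\subsection{The capacity and the equilibrium measure}

With $n=\beta+zp$ as above, set
\[
H=\frac{n-ap}{1-a},\qquad k=(1-z)p,\qquad z_0=\big(\kappa B(\theta,\beta)\big)^2=\left(\frac{\Gamma(\theta)}{\Gamma(1-\beta)\Gamma(\nu)}\right)^2.
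\]

\begin{theorem}\label{main}
Let $d\ge1$ and $\max(0,d-2)<s<d$.

(i) The pair $(z,p)$ is the unique solution of
\begin{equation}\label{Ham}
az'=z\big(\sigma+2(1-z)H\big),\qquad ap'=\frac{n^2-ap^2}{1-a}-p\big(\sigma+2(1-z)H\big)
\end{equation}
such that $z\sim z_0a^\nu$ and $p\to\beta^2/\nu$ as $a\to0$. Near $0$, both are convergent power series in $a$ and $a^\nu$. The function $z$ solves the sixth Painlev\'e equation \eqref{PVI}. On $(0,1)$ we have $0<z<1$ and $0<k<\beta$.

(ii) The capacity of $K_a$ is given by \eqref{cap}, and
\[
E_+^2=\frac{C(a)}{C_0(1-z)},\qquad E_-^2=a^{-\sigma}zE_+^2.
\]

(iii) We have $\om_{K_a}=v_1/C(a)$, where $v$ is the unique solution of \eqref{Fuchs} such that $(1-t)^\beta v$ is holomorphic at $t=1$ with value $(E_+,E_+)^T$.
\end{theorem}

\begin{proof}
Multiply \eqref{da} by $(1-t)^\beta$ and let $t\to1$. This gives
\begin{equation}\label{E}
aE_+'=zHE_+,\qquad aE_-'=HE_-.
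\end{equation}
The first equation in \eqref{Ham} follows from \eqref{z}, and the second then follows from \eqref{zp}.

For small $a$, the Neumann series for \eqref{T} shows that
\[
E_+,\qquad F(0),\qquad a^{-\beta}E_-,\qquad a^{-\theta}G(1)
\]
are convergent power series in $a$ and $a^\nu$. Their constant terms are $1$, $1$, $\kappa B(\theta,\beta)$ and $\kappa B(\theta,\beta+1)$. With \eqref{z} and \eqref{zp}, this gives the stated behavior of $z$ and $p$. Now \eqref{Ham} has the form
\begin{equation}\label{BB}
a(\log z)'=\nu+N_1,\qquad ap'+\nu p=\beta^2+N_2,
\end{equation}
where $N_1,N_2$ are polynomials in $a,(1-a)^{-1},z,p$ with coefficients in $\Q(\beta)$, and vanish when $a=z=0$. Any solution with the prescribed behavior thus satisfies
\[
\log\frac{z}{z_0a^\nu}=\int_0^aN_1\frac{d\tau}\tau,\qquad p=\frac{\beta^2}\nu+a^{-\nu}\int_0^aN_2\,\tau^{\nu-1}d\tau.
\]
As functions of $(z/\tau^\nu,p)$, the $N_i$ have Lipschitz constants $O(\tau+\tau^\nu)$. Uniqueness follows.

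Expanding the right-hand sides shows that \eqref{Ham} is the system $z'=\p_p\mathcal H$, $p'=-\p_z\mathcal H$, with
\[
a(a-1)\mathcal H=z(z-1)(z-a)p^2-\big[\sigma z(z-a)-\nu z(z-1)\big]p+\beta^2(z-a).
\]
This is Okamoto's Hamiltonian \cite{Ok} for the sixth Painlev\'e equation, with exponents $0,\sigma,1-\nu,0$ at $z=0,1,a,\infty$. The four coefficients of that equation are accordingly $0$, $0$, $\sigma^2/2$ and $\nu(2-\nu)/2$, which gives \eqref{PVI}.

Subtracting the two rows of \eqref{Fuchs} gives
\[
a(1-z)\Lambda=(t\p_t+\beta)v_1-(t\p_t+\theta)v_2.
\]
Integrating by parts, we get for every $\psi$ holomorphic near $[a,1]$
\begin{equation}\label{key}
a(1-z)\langle\psi,\Lambda\rangle=\langle t\psi',v_2\rangle-\langle t\psi'+\sigma\psi,v_1\rangle.
\end{equation}
For $\psi=1$ the right-hand side is $-\sigma C\ne0$. So $z$ never equals $1$, and $0<z<1$. Since $C'=z\langle1,\Lambda\rangle$,
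\begin{equation}\label{dC}
\frac{C'}{C}=-\frac{\sigma z}{a(1-z)}.
\end{equation}
As $a\to0$ we have $\rho\to(1-t)^{-\beta}$ in total variation, so $C\to C_0$ and \eqref{cap} follows. By \eqref{E} and \eqref{Ham}, the function $E_+^2(1-z)$ also satisfies \eqref{dC}, and it tends to $1$. This proves (ii). Part (iii) follows from Proposition \ref{Lax}, the solution being unique because the exponents at $t=1$ are $0$ and $-\beta$.

It remains to bound $k$. Using $n-p=\beta-k$, we find from \eqref{Ham} that
\[
ak'=\frac{(1-z)(\beta-k)^2}{1-a}-\frac{k(\sigma+k)}{1-z}.
\]
The right-hand side is positive at $k=0$ and negative at $k=\beta$. Since $k(0+)=\beta^2/\nu\in(0,\beta)$, the function $k$ stays in $(0,\beta)$.
\end{proof}

\begin{remark}
For the electrified annulus ($d=2$, $s=1$), the Painlev\'e coefficients are $(0,0,\frac18,\frac38)$ and $z\sim4a^{3/2}/\pi^2$. Solving \eqref{Ham} in powers of the inner radius $r=\sqrt a$ gives
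\[
\capa(K_a)=\frac2\pi\left(1-\frac{4r^3}{3\pi^2}-\frac{8r^5}{15\pi^2}-\frac{16r^6}{27\pi^4}-\frac{92r^7}{315\pi^2}-\cdots\right).
\]
This is the classical expansion for a small hole; see \cite{Co,Sn,Lo}.
\end{remark}

\section{The case of a repulsive charge above the ball}\label{Charge}

Let $y=(0,y_{d+1})$ with $\eta=y_{d+1}^2>0$, and let
\[
Q=\gamma f,\qquad f(t)=(t+\eta)^{-\sigma},\qquad \gamma>0.
\]
The balayage of $\delta_y$ onto $\R^d$ is $g_\infty=\eta^\beta(t+\eta)^{-\nu}/(\kappa B(\theta,\beta))$, and its potential is $f$; see \cite{DOSW0}. The balayage of $\delta_y$ onto $\bar\B$ is therefore $g_\infty+\cB_1^+g_\infty$. By Lemma \ref{Cauchy}(i), it equals $(1-t)^{-\beta}F_0$ with $F_0$ holomorphic near $[0,1]$, and
\[
c_0:=F_0(0)=\frac{\eta^\beta}{\kappa B(\theta,\beta)}\left(\eta^{-\nu}+\kappa\int_1^\infty\frac{(\tau-1)^\beta\,d\tau}{\tau(\tau+\eta)^\nu}\right).
\]
By \cite[Theorem 3.4]{DOSW}, the support of $\om_{Q,\bar\B}$ is the whole ball when $\gamma\le\gamma_+$. In our notation,
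\[
1/\gamma_+=c_0C_0-\langle f,(1-t)^{-\beta}\rangle.
\]

Let $g$ be the function given by Lemma \ref{alt} for the data $(F_0,0)$, so that $U^g=f$ on $K_a$. Define
\[
c(a)=\lim_{t\downarrow a}\frac{g(t)}{\rho(t)},\qquad \mu_a=c(a)\rho-g.
\]
The function $c$ is real analytic, and \eqref{FG} shows that $c(0+)=c_0$. The potential of $\mu_a$ on $K_a$ is $c(a)-f$, and its inner edge coefficient is zero.

\begin{lemma}\label{Had}
We have $\p_ag=c\,\p_a\rho$. Consequently $c=\langle f,\Lambda\rangle/\langle1,\Lambda\rangle$, and
\begin{equation}\label{Krein}
\mu_a(t)=-\int_a^tc'(a')\,\rho(t;a')\,da',\qquad a<t<1.
\end{equation}
\end{lemma}

\begin{proof}
Fix $a$, and for $a'\ge a$ put $h_{a'}=g(\cdot\,;a')-c(a)\rho(\cdot\,;a')$. Its potential on $K_{a'}$ is $f-c(a)$. By Lemma \ref{alt},
\[
h_{a'}(t)=(1-t)^{-\beta}\big[e(a')(t-a')_+^{-\beta}+(t-a')_+^{1-\beta}R(t,a')\big],
\]
with $e$ and $R$ holomorphic and $e(a)=0$. So $(h_{a'}-h_a)/(a'-a)$ converges in $L^1$, as $a'\downarrow a$, to a function of edge type, namely $\p_ag-c\,\p_a\rho$. The potential of each difference quotient vanishes on $K_{a'}$. Hence the potential of the limit vanishes a.e.\ on $K_a$, and the limit is zero.

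By reciprocity, $\langle1,g\rangle=\langle f,\rho\rangle$. Differentiating in $a$ and using \eqref{da} gives the formula for $c$. Finally $\p_a\mu_a(t)=c'(a)\rho(t;a)$, and $\mu_a(t)=O((t-a)^{1-\beta})$ as $a\uparrow t$. Integration gives \eqref{Krein}.
\end{proof}

\begin{lemma}\label{lin}
The function $c$ is the first component of the unique solution of
\begin{equation}\label{cc}
c'=-\frac1{a+\eta}\Big[(\sigma+k)c+\frac{1+\eta}{1-a}(\beta-k)(c-\bar c)\Big],\qquad \bar c\,'=\frac{zH}a(c-\bar c)
\end{equation}
with $c(0)=c_0$ and $\bar c(0)=\eta^\beta(1+\eta)^{-\theta}$. Moreover $c'<0$ on $(0,1)$.
\end{lemma}

\begin{proof}
Let $\phi=(t+\eta)^{-\sigma-1}$, and set
\[
X=\frac{\eta\langle\phi,v_1\rangle}{C}>0,\qquad Z=\frac{\langle t\phi,v_2\rangle}{C}>0,\qquad L=\frac{\langle\phi,\Lambda\rangle}{C}.
\]
Since $tf'=-\sigma t\phi$ and $tf'+\sigma f=\sigma\eta\phi$, identity \eqref{key} and Lemma \ref{Had} give
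\[
c=X+Z,\qquad \frac{\langle f,\Lambda\rangle}C=-\frac{\sigma c}{a(1-z)}.
\]
Pair $\Lambda$ with $f=(t-a)\phi+(a+\eta)\phi$ and use the definition of $\Lambda$. This yields
\begin{equation}\label{L}
(a+\eta)L=-\frac{\sigma c}{a(1-z)}-\frac{nZ}a+\frac{pX}\eta.
\end{equation}
By \eqref{E}, $a\xi'=(1-z)H\xi$. From \eqref{da}, \eqref{dC} and $t\phi=f-\eta\phi$, we obtain
\[
X'=\eta zL+\frac{\sigma zX}{a(1-z)},\qquad
Z'=-\eta L-\frac{\sigma c}{a(1-z)}+\Big(\frac{\sigma z}{1-z}-(1-z)H\Big)\frac Za.
\]
Put $\bar c=X+zZ$, so that $c-\bar c=(1-z)Z$. The two formulas above and \eqref{Ham} give the second equation in \eqref{cc}. Their sum is
\[
c'=-\eta(1-z)L-\frac{\sigma c+(1-z)HZ}a.
\]
Substituting \eqref{L} and using
\[
(a+\eta)H-\eta n=ap+a(\beta-k)\frac{1+\eta}{1-a}
\]
gives the first equation in \eqref{cc}.

As $a\to0$, a beta integral shows that $X\to\eta^\beta(1+\eta)^{-\theta}$, while $zZ=z(c-X)\to0$. The coefficients of \eqref{cc} are integrable at $0$, so the solution with these initial values is unique. Lastly $c>0$, $c-\bar c>0$ and $0<k<\beta$, whence $c'<0$.
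\end{proof}

\begin{theorem}\label{charge}
Let $C$ be given by \eqref{cap} and $c$ by \eqref{cc}. The function
\[
M(a)=\int_a^1|c'(a')|\,C(a')\,da'
\]
is real analytic and decreases strictly from $1/\gamma_+$ to $0$ on $(0,1)$. For $\gamma>\gamma_+$, the support of $\om_{Q,\bar\B}$ is the shell of inner radius $r^*=\sqrt{a^*}$, where
\[
M(a^*)=1/\gamma,
\]
and
\begin{equation}\label{omQ}
\om_{Q,\bar\B}=\gamma\int_{a^*}^1|c'(a)|\,C(a)\,\om_{K_a}\,da.
\end{equation}
As $t\downarrow a^*$, its density is asymptotic to $\gamma|c'(a^*)|E_-(a^*)(t-a^*)^{1-\beta}/(1-\beta)$.
\end{theorem}

\begin{proof}
By \eqref{Krein} and Lemma \ref{lin}, $\mu_a$ is positive on $(a,1)$, and by Tonelli's theorem its mass is $M(a)$. This mass also equals $c(a)C(a)-\langle f,\rho\rangle$, which tends to $1/\gamma_+$ as $a\to0$. So $a^*$ is well defined, and $\gamma\mu_{a^*}$ is a probability measure equal to the right-hand side of \eqref{omQ}.

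On $K_{a^*}$ we have $U^{\mu_{a^*}}+f=c(a^*)$. For $0<a<a^*$,
\[
\mu_a-\mu_{a^*}=\int_a^{a^*}|c'(a')|\,\rho(\cdot\,;a')\,da'.
\]
Since $U^\rho\le1$, the potential of this measure is at most $c(a)-c(a^*)$. On $K_a$ we therefore have
\[
U^{\mu_{a^*}}+f\ge c(a)-\big(c(a)-c(a^*)\big)=c(a^*).
\]
Thus $\gamma\mu_{a^*}$ satisfies the Frostman inequalities on $\bar\B\setminus\{0\}$, and it is the equilibrium measure. The behavior at the inner edge follows from \eqref{Krein}.
\end{proof}

\begin{remark}
In the limiting case $d=1$, $s=0$, one has $z=a$ and $C=1$, and \eqref{cc} is solved by $c=1/\bar c=\sqrt{(1+\eta)/(a+\eta)}$. The equation $M(a^*)=1/\gamma$ becomes
\[
a^*=\frac{\gamma^2-(2\gamma+1)\eta}{(1+\gamma)^2},
\]
the formula obtained for the logarithmic kernel in \cite[Theorem 5.3]{DOSW}.
\end{remark}

\section{The case of several shells or intervals}\label{Several}

We consider two kinds of conductor $S$.
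\begin{itemize}
\item[(a)] $d=1$ and $S$ is a union of $N$ disjoint intervals $S_j=[a_j,b_j]$, with no symmetry assumed. Here we use the variable $t=x$, identify $\rho$ with $\kappa\rho\,dx$, and put $m=N$.
\item[(b)] $d\ge1$ and $S$ is a union of $N$ disjoint shells $S_j=\{a_j\le t\le b_j\}$, with $t=|x|^2$ and $0<a_1<b_1<\dots<b_N$. Here we put $m=2N$.
\end{itemize}
Let $\mathcal E$ be the set of the $2N$ endpoints. For $j\le N$, let $\rho_j$ be the signed density on $S$ whose potential is $1$ on $S_j$ and $0$ on the other components. In case (b), define $\rho_{N+j}$ in the same way with $t^{-\sigma}$ in place of $1$. The existence of these densities is part of the proof below. Then $\om_S$ is a multiple of $\rho_1+\dots+\rho_N$.

\begin{theorem}\label{several}
(i) On every component of $S$, the vector $(\rho_1,\dots,\rho_m)^T$ solves one and the same Fuchsian system
\begin{equation}\label{FuchsN}
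\p_t\br=\Big(\frac{A_0}t+\sum_{e\in\mathcal E}\frac{A_e}{t-e}\Big)\br.
\end{equation}
Each $A_e$, $e\in\mathcal E$, has rank one and trace $-\beta$. In case (a) the term $A_0/t$ is absent.

(ii) The monodromy of \eqref{FuchsN} does not depend on the endpoints. The residues satisfy the Schlesinger equations
\[
\p_eA_{e'}=\frac{[A_e,A_{e'}]}{e-e'}\qquad(e\in\mathcal E,\ e'\ne e),
\]
in case (b) after a local change of basis independent of $t$.

(iii) If $Q$ is a polynomial in $t$ and the support of an equilibrium measure $\om_{Q,\Sigma}$ is $S$, then its density is $\sum_{i=1}^mP_i(t)\rho_i(t)$, where the $P_i$ are polynomials of degree at most $\deg Q$.
\end{theorem}

Part (iii) is the Riesz counterpart of the representation by a polynomial and a square root in the logarithmic theory \cite{DKM}. The theorem does not determine the number of components.

\begin{proof}
We treat case (b) first.

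\emph{Step 1: the integral equations.} Given numbers $f_j,g_j$, consider
\begin{equation}\label{sysN}
\begin{aligned}
\rho^j_+&=f_j(b_j-t)^{-\beta}+\cB^+_{b_j}\Big(\rho^j_--\sum_{i>j}\rho^i\Big),\\
\rho^j_-&=g_ja_j^\beta(t-a_j)^{-\beta}t^{-\theta}+\cB^-_{a_j}\Big(\rho^j_+-\sum_{i<j}\rho^i\Big),
\end{aligned}
\end{equation}
where $\rho^i$ is the restriction of $\rho^i_++\rho^i_-$ to $S_i$. By Lemma \ref{alt}, rescaled to $S_j$, the potential of $\sum_i\rho^i$ on $S_j$ is $f_j+g_jt^{-\sigma}$.

Parametrize each $S_i$ affinely by $[0,1]$, and take as unknowns the continuous functions $(t-a_i)^\beta(b_i-t)^\beta\rho^i$. Since the shells are disjoint, Lemma \ref{alt} reduces \eqref{sysN} to an equation with an operator of the form identity plus compact, holomorphic in the endpoints. A solution of the homogeneous equation is of edge type on each shell and has zero potential on $S$, so it vanishes. Hence \eqref{sysN} has a unique solution, holomorphic in the endpoints.

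Let $Y$ be the $m\times m$ matrix whose columns correspond to the functions $\rho^j_\pm$, and whose rows correspond to the $m$ unit vectors of data $(f_j,g_j)$. As before, write $Y=\Phi D$, where $D$ is diagonal with entries $(b_j-t)^{-\beta}$ and $a_j^\beta(t-a_j)^{-\beta}t^{-\theta}$. On $S_j$, the vector $(\rho_1,\dots,\rho_m)^T$ is the sum $\br^j$ of two columns of $Y$.

\emph{Step 2: jumps and local forms.} Take an interval of $(0,\infty)\setminus\mathcal E$ on which $\rho^j_\pm$ has a cut. By Plemelj's formula, its two boundary values and the function being swept in \eqref{sysN} satisfy a linear relation with coefficients depending only on $\beta$. That function is a combination of columns which have no cut on this interval. On $(-\infty,0)$, $\Phi$ has no jump. So the jump matrices of $Y$ are independent of $t$ and of the endpoints, and $\det\Phi$ has no jumps.

Let $e$ be an endpoint of $S_i$. A Cauchy integral of $|\tau-e|^{-\beta}h(\tau)$ ending at $e$, with $h$ holomorphic, is a multiple of $(t-e)^{-\beta}h(t)$ plus a holomorphic function. The multiple depends only on $\beta$ and on the side of integration. Hence, in the upper half-plane near $e$, each column of $Y$ is a constant multiple of $\br^i$ plus a holomorphic vector. One of the two columns adding up to $\br^i$ is itself holomorphic at $e$. So there is a constant invertible matrix $R_e$ with
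\begin{equation}\label{local}
YR_e=(\text{holomorphic matrix})\cdot\diag\big((t-e)^{-\beta},1,\dots,1\big).
\end{equation}
It follows that $\det\Phi$ is holomorphic at $e$. By Lemma \ref{Cauchy}(ii), $\Phi$ has limits at $0$ and $\infty$, so $\det\Phi$ is constant.

\emph{Step 3: the constant is not zero.} The matrix $\Phi(0)$ is block triangular, with the identity as its second diagonal block. If it were singular, \eqref{sysN} would have a solution with all $g_j=0$, some $f_j\ne0$, and $\rho^j_+(0)=0$ for all $j$. Now use
\[
\frac1t\Big(\frac1{\tau-t}-\frac1\tau\Big)=\frac1{\tau(\tau-t)}
\]
in the first formula of \eqref{bal}, and replace $\theta$ by $\theta+1$ in the second. We find that the functions $\rho^j_\pm/t$ solve the homogeneous system \eqref{sysN} in dimension $d+2$, with the same $\alpha$. They vanish by Step 1, so all $f_j=0$, a contradiction. In particular the holomorphic matrix in \eqref{local} is invertible.

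\emph{Step 4: conclusion.} As in Proposition \ref{Lax}, the matrices $(\p_tY)Y^{-1}$ and $(\p_eY)Y^{-1}$ are single-valued. By \eqref{local} and Liouville's theorem, the first has the form \eqref{FuchsN}, and
\[
(\p_eY)Y^{-1}=-\frac{A_e}{t-e}+V_e
\]
with $V_e$ independent of $t$. The compatibility conditions at $t=\infty$ say that the connection $\sum V_e\,de$ is flat, so locally it is removed by a change of basis. Their residues at the poles are then the Schlesinger equations. This proves (i) and (ii).

For (iii), integrate \eqref{ball} $l$ times in $b$ and use homogeneity. This shows that the potential of $(b-t)^{l-\beta}$ on the ball is a polynomial of degree at most $l$. By positivity of the energy, the map $P\mapsto U^{(b-t)^{-\beta}P}$ is injective, hence bijective, on the polynomials of degree at most $\deg Q$. We can therefore replace the $f_j$ in \eqref{sysN} by such polynomials, with $g_j=0$, so that the resulting potential on $S$ is $F_Q-Q$, where $F_Q$ is the equilibrium constant. The resulting density is $\om_{Q,\Sigma}$, because their difference has zero energy. The corresponding row $Y_Q$ has the same jumps and local forms as the rows of $Y$. Hence $Y_QY^{-1}$ is entire and $O(|t|^{\deg Q})$, so it is a row of polynomials.

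In case (a), put $w_j(t)=(t-a_j)(b_j-t)$. By \eqref{Riesz}, the system to be solved is
\[
\rho^j(t)=w_j(t)^{-\beta}\Big(f_j-\kappa\sum_{i\ne j}\int_{S_i}\frac{|w_j(\tau)|^\beta\rho^i(\tau)}{|\tau-t|}\,d\tau\Big),\qquad t\in S_j.
\]
The sign of $\tau-t$ is constant in each integral, so these are again Cauchy integrals. Steps 1, 2 and 4 apply with $D=\diag(w_j^{-\beta})$. Now $\Phi(\infty)$ is the identity, so Step 3 is not needed and $V_e=0$. In (iii), the odd polynomials on an interval are obtained from the even ones by differentiating in $x$.
\end{proof}

\section{Proof that the capacity is not classical}\label{Nonclassical}

Following Umemura \cite{Um}, a function of $a$ is \emph{classical} if it is obtained from rational functions by finitely many of the following operations: arithmetic operations, differentiation, quadratures, solving algebraic equations, solving linear differential equations, and substitution into abelian functions. The elementary functions, the hypergeometric and Heun functions, and the elliptic integrals and functions are all classical.

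We use two known theorems.

The first is due to Watanabe \cite{Wa}. A classical solution of the Hamiltonian system of the sixth Painlev\'e equation is either algebraic, or is carried by one of Okamoto's B\"acklund transformations \cite{Ok} into one of the explicit Riccati families. These transformations and families are defined over the field generated by the exponents. So, in the second case, $\Pi(a,z,p)=0$ for a nonzero polynomial $\Pi$ with coefficients in that field, which for \eqref{Ham} is $\Q(\beta)$.

The second is due to Schneider \cite{Sc}: $B(x,y)$ is transcendental when $x$ and $y$ are rational and none of $x$, $y$, $x+y$ is an integer.

\begin{theorem}\label{nonclassical}
Unless $d$ is odd and $s=d-1$, the function $a\mapsto\capa(K_a)$ is not classical. In particular, the capacity of the electrified annulus is not a classical function of its inner radius.
\end{theorem}

\begin{proof}
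Suppose that $C$ is classical. Then so are $z$ and $p$, by \eqref{dC} and \eqref{Ham}.

Introduce a second variable $\zeta$, and replace $a\,d/da$ in \eqref{BB} by $a\p_a+\nu\zeta\p_\zeta$. Since $\nu>0$, the coefficients of a formal solution are determined recursively. We obtain unique series
\[
\hat z=\zeta(1+\cdots),\qquad \hat p=\beta^2/\nu+\cdots\qquad\text{in }\Q(\beta)[[a,\zeta]].
\]
The same recursion determines the convergent expansions in Theorem \ref{main}(i). These are therefore obtained by substituting $\zeta=z_0a^\nu$ in $\hat z$ and $\hat p$.

We claim that $p_0(a)=\hat p(a,0)$ is not algebraic. Setting $z=0$ in \eqref{Ham} gives
\[
ap_0'=\frac{(\beta-p_0)^2}{1-a}-p_0(\sigma+p_0).
\]
The substitution $p_0=\beta-(1-a)u'/u$ turns this into
\[
a(1-a)u''+\big(\nu-(\nu+1)a\big)u'-\beta\theta u=0,
\]
so we may take $u={}_2F_1(\beta,\theta;\nu;a)$. Since $\nu=\beta+\theta$, the function $u$ has a logarithmic singularity at $1$, and $\beta-p_0\sim1/|\log(1-a)|$ as $a\uparrow1$. No algebraic function behaves in this way, which proves the claim. We now reach a contradiction by showing that $p_0$ is algebraic.

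Suppose first that $\beta$ is irrational. In both cases of Watanabe's theorem there is a relation $\Pi(a,z,p)=0$ with $\Pi\neq0$, and we may assume that the variable $z$ does not divide $\Pi$. The exponents $i+j\nu$ are all distinct, so $\Pi(a,\hat z,\hat p)=0$ identically in $a$ and $\zeta$. Setting $\zeta=0$ gives the nontrivial relation $\Pi(a,0,p_0)=0$.

Suppose now that $\beta$ is rational. Then $z_0$ is transcendental. Indeed, for even $d$, the number $\sqrt{z_0}=\kappa B(\theta,\beta)$ is a nonzero rational multiple of $\sin(\pi\beta)/\pi$. For odd $d$ we have $\beta\ne1/2$ by assumption, and Schneider's theorem applies to
\[
\sqrt{z_0}=\frac1{\theta B(1-\beta,\nu)}.
\]
The functions $z$ and $p$ are Puiseux series in $a$ with coefficients in $\Q[z_0]$. Any polynomial relation between $a$, $z$ and $p$ with coefficients in $\Q[z_0]$ therefore remains valid when $z_0$ is treated as an indeterminate.

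In the Riccati case, $\Pi$ has rational coefficients, and again we may assume that $z$ does not divide it. Replacing $z_0$ by $0$ gives $\Pi(a,0,p_0)=0$.

In the algebraic case, $p$ satisfies a relation $\Pi(a,p)=0$. This is a system of linear equations over $\Q(z_0)$ for the coefficients of $\Pi$. We may thus choose these coefficients in $\Q[z_0]$ and not all divisible by $z_0$. Replacing $z_0$ by $0$ gives a nontrivial relation between $a$ and $p_0$.

In every case $p_0$ is algebraic, contrary to the claim.
\end{proof}

\begin{remark}
The exception cannot be dropped. For $d=3$ and $s=2$, the spherical mean of the kernel is $(2rr')^{-1}\log|(r+r')/(r-r')|$, so the problem becomes a logarithmic one for odd functions on two intervals. Its solution is
\[
\rho=\frac{t-1+\mathbf E/\mathbf K}{\sqrt{t(t-a)(1-t)}},
\]
where $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals of modulus $\sqrt a$. Theorem \ref{main}(ii) then gives $C/C_0=2\mathbf E/\mathbf K-1+a$.
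\end{remark}

\end{document}
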